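\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{question}[thm]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\size}[1]{\left\vert {#1} \right\vert}
\newcommand{\seq}[1]{\langle {#1} \rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
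\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title{Finite patterns of the ultrafilter number function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Usuba showed that the ultrafilter number function $\ka\mapsto\fraku(\ka)$ need not be monotone.
We prove, relative to finitely many strong cardinals, that it can realize any ordering on finitely many regular cardinals, with prescribed values and together with CH.
We also prove that the existence of $\la<\ka$ with $2^{<\la}=\la$ and $\fraku(\ka)<\fraku(\la)$ is equiconsistent with a measurable cardinal.
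These results answer two questions of Usuba.
In the other direction, if $\la$ is a strong limit singular cardinal of countable cofinality, then $\fraku(\la)\le\fraku(\ka)$ for every $\ka>\la$.
\end{abstract}

\maketitle

\section{Introduction}

The ultrafilter number $\fraku(\ka)$ of an infinite cardinal $\ka$ is the least size of a family that generates a uniform ultrafilter over $\ka$.
Raghavan and Shelah \cite{RS} found that an indecomposable ultrafilter over $\ka$ keeps $\fraku(\ka)$ below $2^\ka$ when a suitable singular number of Cohen reals is added; see \cite{JOR} for a later application.
With their method, Usuba \cite{U} obtained models in which $\fraku(\ka)<\fraku(\la)$ for some $\la<\ka$, and he proved that this is equiconsistent with a measurable cardinal.
A related problem for the Tukey order is discussed by Benhamou, Moore and Serafin \cite{BMS}.

The models in \cite{U} share two features.
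They add $\mu>\ka$ many Cohen subsets to a cardinal below $\la$, so $2^{<\la}$ is large.
Also, over a ground model of GCH they separate just two values, $\mu$ and $\mu^+$.
Usuba asked whether these features can be avoided.

\begin{question}[{\cite[Question 8.17 (2), (3)]{U}}]\label{q:usuba}
\leavevmode
\begin{enumerate}
\item Can $\fraku(\ka)<\fraku(\la)$ hold for some $\la<\ka$ with $2^{<\la}=\la$?
\item Can three cardinals $\ka_0<\ka_1<\ka_2$ satisfy $\fraku(\ka_2)<\fraku(\ka_1)<\fraku(\ka_0)$? Can they satisfy $\fraku(\ka_1)<\fraku(\ka_2)<\fraku(\ka_0)$, or $\fraku(\ka_2)<\fraku(\ka_0)<\fraku(\ka_1)$?
\end{enumerate}
\end{question}

We answer all parts affirmatively. Our main theorem says that every finite pattern is possible.

\begin{thm}[Theorem \ref{t:main}]\label{i:main}
Suppose GCH. Let $\ka_0<\ka_1<\dots<\ka_n$, where $\ka_0$ is Mahlo and the others are measurable.
Let $\nu$ be the largest of some $n+1$ strong cardinals above $\ka_n$, and let $\theta_0,\dots,\theta_n$ be regular cardinals above $\nu^+$, in any order.
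Then there is a forcing extension in which all $\ka_i$ and $\theta_i$ are regular, $\ka_0=\om_1$, CH holds, and
\[
\fraku(\ka_i)=\theta_i\quad\text{for every } i\le n.
\]
There is also such an extension in which $\ka_0$ stays Mahlo instead of becoming $\om_1$.
\end{thm}

In particular the gap between $\fraku(\ka)$ and $\fraku(\la)$ can be as large as we like.
If singular cardinals are allowed, then transfinite patterns with finitely many values can be realized as well (Corollary \ref{c:transfinite}).

For part (1) of Question \ref{q:usuba} alone, we determine the consistency strength.

\begin{thm}[Theorem \ref{t:equi}]\label{i:equi}
The following are equiconsistent over $\ZFC$:
\begin{enumerate}
\item There is a measurable cardinal.
\item CH holds and $\fraku(\ka)<\fraku(\om_1)$ for some $\ka>\om_1$.
\item There are a Mahlo cardinal $\la$ and $\ka>\la$ with $\fraku(\ka)<\fraku(\la)$.
\end{enumerate}
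\end{thm}

From stronger assumptions, $\la$ can be supercompact or the successor of a singular cardinal, and $\ka$ can be a successor cardinal (Theorem \ref{t:variants}).

Both theorems rest on a new construction of indecomposable ultrafilters, which yields the following bound.
The argument of Raghavan and Shelah would require the $\la$-c.c., and this fails for the poset adding Cohen subsets of $\la$.

\begin{thm}[Theorem \ref{t:upper}]
Let $\la$ be Mahlo, $\calU$ a $\la^+$-complete uniform ultrafilter over $\ka>\la$, and $\mu=\mu^{<\la}$.
After adding $\mu$ many Cohen subsets of $\la$, $\calU$ extends to a $\la$-indecomposable uniform ultrafilter whose character is at most the ground model value of $\max\{2^\ka,\size{{}^\ka\mu/\calU}\}$.
\end{thm}

For Theorem \ref{i:main} we also need a ground model in which the ultrapowers of a single $\mu$ by different measures have prescribed sizes.
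We obtain it by the method with which Gitik and Shelah \cite{GS} solved Hajnal's problem on the number of values of $\mu^\delta$.

Finally we turn to the other cardinals with $2^{<\la}=\la$, namely $\om$ and the strong limit singular cardinals.
Usuba proved that $\fraku(\om)\le\fraku(\ka)$ for all $\ka$, and that $\fraku(\la)\le\fraku(\la^+)$ when $\la$ is a strong limit singular cardinal \cite[Proposition 5.3, Theorem 7.9]{U}.
Note that $\fraku(\la)$ can exceed $\la^+$ for such $\la$, by Wu \cite{W}.
Under a condition on the cofinality, we replace $\la^+$ by any larger cardinal.

\begin{thm}[Corollary \ref{c:singular}]\label{i:singular}
Let $\la$ be a strong limit singular cardinal of cofinality $\tau$.
If $\tau=\om$ or $2^\tau<\tau^{+\om}$, then $\fraku(\la)\le\fraku(\ka)$ for every $\ka>\la$.
\end{thm}

Thus $\om_\om$ cannot be strong limit in any model of $\fraku(\ka)<\fraku(\om_\om)$ with $\ka>\om_\om$, a statement shown consistent in \cite{U}.

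We do not know whether the condition on $\tau$ can be dropped, or whether Theorem \ref{i:main} extends to infinitely many values.
Nor do we claim that its large cardinal assumption is optimal. See Question \ref{q:final}.

\section{Preliminaries}

All filters are proper.
We write $\chi(\calU)$ for the least size of a base of an ultrafilter $\calU$.
If $\calF$ is a filter over $S$, then ${}^SY/\calF$ is the set of functions from $S$ to $Y$ modulo agreement on a set in $\calF$.

The filter $\calF$ is \emph{$\delta$-indecomposable} if every $f:S\to\delta$ takes fewer than $\delta$ values on some set in $\calF$, and \emph{$\delta$-decomposable} otherwise.
For regular $\delta$, indecomposability means that every function into an ordinal of cofinality $\delta$ is bounded on a set in $\calF$.
An ultrafilter $\calU$ is $\delta$-decomposable exactly when some projection $f_*(\calU)=\{X\subseteq\delta\mid f^{-1}(X)\in\calU\}$ is uniform.
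Projections inherit indecomposability.
A $\ka$-complete ultrafilter over $\ka$ is $\delta$-indecomposable for every regular $\delta\ne\ka$.

\begin{lemma}[See {\cite[Sections 2 and 5]{U}}]\label{l:basic}
\leavevmode
\begin{enumerate}
\item $\ka<\fraku(\ka)\le2^\ka$.
\item If an ultrafilter $\calU$ is $\delta$-decomposable, then $\fraku(\delta)\le\chi(\calU)$. In particular $\fraku(\cf(\ka))\le\fraku(\ka)$.
\item \textup{(Kunen and Prikry \cite{KP})} If $\tau$ is regular, then every $\tau^+$-decomposable ultrafilter is $\tau$-decomposable.
\end{enumerate}
\end{lemma}

A family $\calA\subseteq[\mu]^\tau$ is \emph{almost disjoint} if any two of its members meet in a set of size less than $\tau$.
The next lemma is well known.

\begin{lemma}\label{l:ad}
If $\nu$ is a strong limit singular cardinal of cofinality $\tau$, then $[\nu]^\tau$ contains an almost disjoint family of size $2^\nu$.
\end{lemma}
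\begin{proof}
Let $\seq{\gamma_i\mid i<\tau}$ be increasing and cofinal in $\nu$.
The sets $\{\seq{i,X\cap\gamma_i}\mid i<\tau\}$, for $X\subseteq\nu$, are almost disjoint subsets of a set of size $\nu$.
\end{proof}

A poset is \emph{$\la$-closed} if every descending sequence of length less than $\la$ has a lower bound.
For a regular $\la$ and a set $X$, we let $\Add(\la,X)$ be the poset of partial functions from $X$ to $2$ of size less than $\la$, ordered by reverse inclusion.
When $\size X\ge\la$, this is the usual poset adding $\size X$ many Cohen subsets of $\la$.

Let $\la$ be inaccessible, and let $\bbR$ be a $\la$-c.c.\ poset of size at most $\la$.
The main examples are the trivial poset and the Levy collapse $\Col(\om,{<}\la)$.
We use the following standard facts.
The poset $\Add(\la,\mu)$ preserves the inaccessibility of $\la$ and the stationary subsets of $\la$, so it preserves Mahloness.
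By Easton's lemma, $\bbR$ keeps the $\la$-c.c.\ after forcing with it.
The product $\Add(\la,\mu)\times\bbR$ has the $\la^+$-c.c., keeps all regular cardinals $\ge\la$ regular, and forces $2^{<\la}=\la$.
For $\mu\ge\la$ it also forces $2^\la\le(\mu^\la)^V$.

The following is a version of the counting argument in \cite{RS}.

\begin{lemma}\label{l:count}
Let $\la$ be inaccessible, $\bbR$ a $\la$-c.c.\ poset of size at most $\la$, and $\calW$ a uniform ultrafilter over $\ka>\la$.
Then $\bbR$ forces $\fraku(\ka)\le\bigl(\chi(\calW)\cdot\size{{}^\ka\la/\calW}\bigr)^V$.
\end{lemma}
\begin{proof}
Let $K$ be generic, and extend $\calW$ to an ultrafilter $\calW'$ in $V[K]$.
It is uniform, since each subset of $\ka$ of size less than $\ka$ is covered by such a set from $V$.
Every subset of $\ka$ in $V[K]$ has the form $X_f=\{\alpha\mid f(\alpha)\cap K\ne\emptyset\}$ for some $f:\ka\to[\bbR]^{<\la}$ in $V$, and $\size{[\bbR]^{<\la}}\le\la$.
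If $f$ and $g$ agree on $B$, then $X_f\cap B=X_g\cap B$.
Let $g$ range over representatives modulo $\calW$, and $B$ over a base of $\calW$.
The sets $X_g\cap B$ that lie in $\calW'$ then form a base of $\calW'$.
\end{proof}

\section{Cohen subsets of a Mahlo cardinal}

In this section we bound the ultrafilter numbers in an extension by $\Add(\la,\mu)\times\bbR$ from above and from below.

The first lemma gives an ultrafilter on the completion of $\Add(\la,J)$ that contains the join of a small subset of each dense set.
Ultrafilters of this kind, on algebras with a small dense subset, were used by Laver \cite{L2} and Huberich \cite{H} to obtain non-regular ultrafilters.
Here the Mahloness of $\la$ allows $J$ to have any size.

\begin{lemma}\label{l:fip}
Let $\la$ be Mahlo and $J$ a set.
To each dense $E\subseteq\Add(\la,J)$ we can assign a set $A(E)\in[E]^{<\la}$ with the following property.
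For any finitely many dense sets $E_1,\dots,E_m$, there are pairwise compatible conditions $q_i\in A(E_i)$, $1\le i\le m$.
\end{lemma}
\begin{proof}
Fix $E$. For each condition $r$ choose $r^*\in E$ with $r^*\supseteq r$.
Define a continuous increasing sequence $\seq{x_\alpha\mid\alpha<\la}$ by $x_0=\emptyset$ and
\[
x_{\alpha+1}=x_\alpha\cup\bigcup\{\dom(r^*)\mid\dom(r)\subseteq x_\alpha\}.
\]
Since $\la$ is inaccessible, every $x_\alpha$ has size less than $\la$.
Since $\la$ is Mahlo, there is a regular uncountable $\delta=\delta(E)<\la$ such that $\size{x_\alpha}<\delta$ for all $\alpha<\delta$. Put
\[
A(E)=\{r^*\mid\dom(r)\subseteq x_\alpha\text{ for some }\alpha<\delta\}.
\]
Then $\size{A(E)}<\la$, and each member of $A(E)$ has size less than $\delta$ and domain inside $x_\delta$.

Every condition $r$ of size less than $\delta$ is compatible with a member of $A(E)$.
Indeed, by the regularity of $\delta$, the domain of $r\rest x_\delta$ lies in some $x_\alpha$ with $\alpha<\delta$.
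So $(r\rest x_\delta)^*\in A(E)$, and this condition agrees with $r$ on their common domain.

Now list the given dense sets so that $\delta(E_1)\le\dots\le\delta(E_m)$, and choose the $q_i$ in this order.
If compatible $q_1,\dots,q_{i-1}$ have been chosen, their union has size less than $\delta(E_i)$.
Hence it is compatible with some $q_i\in A(E_i)$.
\end{proof}

\begin{thm}\label{t:upper}
Let $\la$ be Mahlo, $\calU$ a $\la^+$-complete uniform ultrafilter over $\ka>\la$, and $\mu=\mu^{<\la}$ an infinite cardinal.
Put $\theta=\max\{2^\ka,\size{{}^\ka\mu/\calU}\}$.
Then $\Add(\la,\mu)$ forces that there is a $\la$-indecomposable uniform ultrafilter $\calW\supseteq\calU$ over $\ka$ with $\chi(\calW)\le\theta$ and $\size{{}^\ka\la/\calW}\le\theta$.
\end{thm}
\begin{proof}
Let $\bbP=\Add(\la,\mu)$, and let $j:V\to M$ be the ultrapower embedding given by $\calU$.
Its critical point is above $\la$, and $M$ is closed under $\la$-sequences.
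Thus $j(\bbP)=\Add(\la,j(\mu))$, and $j(p)=\{\seq{j(\xi),p(\xi)}\mid\xi\in\dom(p)\}$ for $p\in\bbP$.
Put
\[
\bbQ=\Add(\la,j(\mu)\setminus j[\mu]).
\]
The conditions of $j(\bbP)$ are exactly the unions $j(p)\cup q$ with $p\in\bbP$ and $q\in\bbQ$.
Since $[j(\mu)]^{<\la}=j([\mu]^{<\la})$ has size $\size{j(\mu)}\le\theta$, there are at most $\theta$ partial functions from $\bbQ$ to $\la$ of size less than $\la$.

For each $q\in\bbQ$, fix a sequence $\seq{q_\alpha\mid\alpha<\ka}$ in $\bbP$ that represents $q$ in the ultrapower.
Let $G$ be $(V,\bbP)$-generic, and put $B_q=\{\alpha<\ka\mid q_\alpha\in G\}$.

\begin{claim}\label{cl:one}
If $q^1,\dots,q^m\in\bbQ$ are pairwise compatible and $Y\in\calU$, then $Y\cap B_{q^1}\cap\dots\cap B_{q^m}\ne\emptyset$.
\end{claim}
\begin{proof}
Let $p\in\bbP$.
Since $j(p)\cup q^1\cup\dots\cup q^m$ is a condition, \L o\'s's theorem gives $\alpha\in Y$ such that $p\cup q^1_\alpha\cup\dots\cup q^m_\alpha$ is a condition.
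This extension of $p$ forces $\alpha$ into the intersection. The claim follows by density.
\end{proof}

For $f:\ka\to\la$ in $V[G]$, let $E_f$ be the set of $q\in\bbQ$ such that $f$ is constant on $B_q\cap Y$ for some $Y\in\calU$.

\begin{claim}\label{cl:two}
$E_f$ is dense in $\bbQ$.
\end{claim}
\begin{proof}
Let $\dot f$ be a name for $f$ that is forced to be a function from $\ka$ to $\la$. Fix $q\in\bbQ$.
Given $p\in\bbP$, extend $j(p)\cup q$ to a condition $j(p')\cup q'$ that forces, in $M$, $j(\dot f)([\mathrm{id}]_\calU)=\gamma$ for some $\gamma<\la$.
Then $p'\le p$ and $q'\le q$. As $j(\gamma)=\gamma$, the set
\[
Y=\{\alpha<\ka\mid p'\cup q'_\alpha\text{ is a condition forcing }\dot f(\alpha)=\gamma\}
\]
belongs to $\calU$.
If $p'\in G$, then $f$ has constant value $\gamma$ on $B_{q'}\cap Y$, so $q'\in E_f$.
By density, $G$ contains such a $p'$.
\end{proof}

We work in $V[G]$.
Here $\la$ is still Mahlo and $\bbQ$ is still $\Add(\la,j(\mu)\setminus j[\mu])$, so Lemma \ref{l:fip} applies to $\bbQ$.
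For each $f:\ka\to\la$, put
\[
Z_f=\bigcup\{B_q\mid q\in A(E_f)\}.
\]
By Lemma \ref{l:fip} and Claim \ref{cl:one}, the members of $\calU$ together with all the sets $Z_f$ have the finite intersection property.
Let $\calW$ be an ultrafilter containing them.
By the $\la^+$-c.c., each subset of $\ka$ of size less than $\ka$ is covered by such a set from $V$. So $\calW$ is uniform.

Fix $f$.
For each $q\in A(E_f)$ choose a member of $\calU$ witnessing $q\in E_f$, and let $t_f(q)$ be the corresponding constant value.
These choices form a sequence of length less than $\la$, so they lie in $V$.
Hence $t_f\in V$, and the intersection $Y_f$ of the chosen sets is in $\calU$. We have
\[
f(\alpha)=t_f(q)\quad\text{whenever }q\in\dom(t_f)=A(E_f)\text{ and }\alpha\in B_q\cap Y_f.
\]
In particular $f$ takes fewer than $\la$ values on $Z_f\cap Y_f\in\calW$, so $\calW$ is $\la$-indecomposable.
If $t_f=t_g$, then $f$ and $g$ agree on $Z_f\cap Y_f\cap Y_g$. So $\size{{}^\ka\la/\calW}\le\theta$.

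Finally, let $X\in\calW$, and let $f$ be its characteristic function. Then
\[
X\cap Z_f\cap Y_f=Y_f\cap\bigcup\{B_q\mid t_f(q)=1\}.
\]
This subset of $X$ is in $\calW$, and it is determined by the pair $\seq{t_f,Y_f}$.
There are at most $\theta$ such pairs, so $\chi(\calW)\le\theta$.
\end{proof}

Applying Lemma \ref{l:count} in $V[G]$, we get:

\begin{cor}\label{c:upper}
Under the assumptions of Theorem \ref{t:upper}, let $\bbR$ be a $\la$-c.c.\ poset of size at most $\la$.
Then $\Add(\la,\mu)\times\bbR$ forces $\fraku(\ka)\le\theta$.
\end{cor}

The lower bound sharpens the genericity arguments of \cite[Lemmas 4.1 and 4.2]{U}.

\begin{lemma}\label{l:lower}
Let $\la$ be inaccessible, $\bbR$ a $\la$-c.c.\ poset of size at most $\la$, and $\tau\ge\la$ regular.
Suppose $\calA\subseteq[\mu]^\tau$ is almost disjoint and $\size\calA=\theta>2^\tau$.
Then $\Add(\la,\mu)\times\bbR$ forces $\fraku(\tau)\ge\theta$.
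\end{lemma}
\begin{proof}
Let $G\times K$ be generic, and let $c=\bigcup G:\mu\to2$.
In the extension, let $\calB\subseteq[\tau]^\tau$ have size less than $\theta$.
It suffices to find $X\subseteq\tau$ such that every $B\in\calB$ meets both $X$ and $\tau\setminus X$.

By the $\la^+$-c.c., for each $B\in\calB$ there is $s_B\in([\mu]^{\le\tau})^V$ with $B\in V[G\rest s_B][K]$.
Distinct $a\in\calA$ with $\size{a\cap s_B}=\tau$ have distinct traces on $s_B$, so there are at most $(2^\tau)^V$ of them.
Hence some $a\in\calA$ satisfies $\size{a\cap s_B}<\tau$ for all $B\in\calB$.
Take a bijection $e:\tau\to a$ in $V$, and put $X=\{\alpha<\tau\mid c(e(\alpha))=1\}$.

Let $B\in\calB$.
The set $e[B]\setminus s_B$ has size $\tau\ge\la$ and lies in $V[G\rest s_B][K]$.
The rest of $G$ is generic over this model for $\Add(\la,\mu\setminus s_B)^V$, whose conditions have size less than $\la$.
By density, $c$ takes both values on $e[B]\setminus s_B$.
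\end{proof}

\section{Models with $2^{<\la}=\la$}

We can now answer the first part of Question \ref{q:usuba}.

\begin{prop}\label{p:two}
Let $\la$ be Mahlo, $\mu>\la$ a strong limit cardinal of cofinality $\la$, and $\bbR$ a $\la$-c.c.\ poset of size at most $\la$.
Then $\Add(\la,\mu)\times\bbR$ forces the following:
\begin{enumerate}
\item $2^{<\la}=\la$ and $\fraku(\la)>\mu$.
\item $\fraku(\ka)=\mu$ for every regular $\ka$ with $\la<\ka<\mu$ that has a $\la^+$-complete uniform ultrafilter in $V$.
\end{enumerate}
\end{prop}
\begin{proof}
Lemmas \ref{l:ad} and \ref{l:lower} give $\fraku(\la)\ge(2^\mu)^V>\mu$.

For (2), let $\calU$ be such an ultrafilter over $\ka$.
Every function from $\ka$ to $\mu$ is bounded on a set in $\calU$, and $\mu$ is strong limit. So $\size{{}^\ka\mu/\calU}=\mu$.
We also have $\mu^{<\la}=\mu$ and $2^\ka<\mu$.
Thus Corollary \ref{c:upper} gives $\fraku(\ka)\le\mu$.
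For the converse, apply Lemma \ref{l:lower} to a partition of $\mu$ into $\mu$ sets of size $\ka$.
\end{proof}

\begin{thm}\label{t:equi}
The following are equiconsistent over $\ZFC$:
\begin{enumerate}
\item There is a measurable cardinal.
\item CH holds and $\fraku(\ka)<\fraku(\om_1)$ for some $\ka>\om_1$.
\item There are a Mahlo cardinal $\la$ and $\ka>\la$ with $\fraku(\ka)<\fraku(\la)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\ka$ be measurable.
Take a Mahlo $\la<\ka$ and a strong limit $\mu>\ka$ of cofinality $\la$.
Proposition \ref{p:two} gives (2) when $\bbR=\Col(\om,{<}\la)$, and (3) when $\bbR$ is trivial.
Conversely, any failure of monotonicity yields an inner model with a measurable cardinal \cite[Theorem 8.3]{U}.
\end{proof}

\begin{thm}\label{t:variants}
\leavevmode
\begin{enumerate}
\item Relative to a supercompact cardinal with a measurable above it, it is consistent that $\fraku(\ka)<\fraku(\la)$ for some $\ka>\la$, where $\la$ is supercompact.
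\item Relative to the same assumption, this is consistent with $\la$ the successor of a singular cardinal and $2^{<\la}=\la$.
\item Relative to a strongly compact cardinal, it is consistent that CH holds and that some regular $\ka>\om_1$ satisfies $\fraku(\ka^+)<\fraku(\om_1)$ and $\fraku(\ka^{+\om_1+1})<\fraku(\ka^{+\om_1})$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) and (2), first make the supercompact cardinal $\nu$ indestructible under $\nu$-directed closed forcing \cite{L1}. This preserves a measurable $\ka>\nu$.
For (1), use Proposition \ref{p:two} with $\la=\nu$ and $\bbR$ trivial.
For (2), use it with a Mahlo $\la$ between $\nu$ and $\ka$, and let $\bbR$ be $\Col(\nu,{<}\la)$ followed by Prikry forcing at $\nu$.

For (3), let $\ka$ be strongly compact and $\la<\ka$ Mahlo. Take a strong limit $\mu>\ka^{+\la}$ of cofinality $\la$, and let $\bbR=\Col(\om,{<}\la)$.
Both $\ka^+$ and $\ka^{+\la+1}$ have $\ka$-complete uniform ultrafilters, so their ultrafilter numbers become $\mu$.
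By Lemma \ref{l:basic} (2), we have $\fraku(\ka^{+\la})\ge\fraku(\la)>\mu$ in the extension.
\end{proof}

\section{Gitik and Shelah's construction}

To separate more than two values, we need several singular cardinals whose power sets all reach past the same cardinal $\mu$.
The plan of this section is due to Gitik and Shelah \cite{GS}.
The lifting argument in Lemma \ref{l:step} follows Woodin's method, for which see \cite{C}.
We give the details because we need arbitrary cofinalities and a bound on reduced powers.

\begin{define}
Let $\rho$ be regular.
A poset with a second order $\le^*$ contained in $\le$ is \emph{$\rho$-Prikry} if $\le^*$ is $\rho$-closed, and for every condition $p$ and every statement of the forcing language some $q\le^*p$ decides that statement.
\end{define}

These are the $\rho$-weakly closed posets with the Prikry condition of \cite{GS}.
They add no bounded subsets of $\rho$.
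A $\rho$-closed poset is $\rho$-Prikry, with $\le^*$ equal to $\le$.
A finite iteration of $\rho$-Prikry posets is $\rho$-Prikry, with $\le^*$ defined coordinatewise.
We use two known theorems.

\begin{thm}[Gitik and Shelah \cite{GS}]\label{t:GS}
Let $\nu$ be a strong cardinal.
\begin{enumerate}
\item There is $\ell:\nu\to\nu$ such that for all ordinals $\theta,\Theta$ with $\nu<\theta<\Theta$, there is an elementary embedding $j:V\to M$ with critical point $\nu$, $j(\nu)>\Theta$, $V_\Theta\subseteq M$ and $j(\ell)(\nu)=\theta$.
\item Let $\rho<\nu$ be regular and uncountable, and suppose GCH holds from $\rho$ on. Then there is a $\rho$-Prikry poset of size $\nu$ which forces that $\nu$ is strong and stays strong after any $\nu^+$-Prikry forcing.
\end{enumerate}
\end{thm}

The poset in (2) is the Easton support iteration of \cite{GS}, started above $\rho$.
For the Prikry condition for such iterations, see \cite[Section 6]{G}.

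\begin{thm}[Magidor \cite{M}; see {\cite[Section 5]{G}}]\label{t:M}
Suppose there is an elementary embedding $j:V\to M$ with critical point $\nu$ and $V_{\nu+2}\subseteq M$.
Let $\tau<\rho<\nu$ be regular and uncountable.
Then there is a $\rho$-Prikry poset, with the $\nu^+$-c.c.\ and of size at most $2^\nu$, which makes $\nu$ a strong limit cardinal of cofinality $\tau$.
\end{thm}

This is Magidor forcing for a sequence of $\tau$ measures, below a condition that puts the generic club above $\rho$.

The next lemma does not assume GCH above $\nu^+$. This will allow us to apply it repeatedly.

\begin{lemma}\label{l:step}
Suppose $2^\nu=\nu^+$, and $\nu$ is strong in $V$ and in every extension by a $\nu^+$-closed poset.
Let $\tau<\rho<\nu$ be regular and uncountable, and let $\theta$ be a cardinal with $\theta^{\nu^+}=\theta$.
Then there is a $\rho$-Prikry poset $\bbQ$ such that:
\begin{enumerate}
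\item $\bbQ$ has the $\nu^{++}$-c.c., preserves $\nu^+$, and has a dense subset of size at most $\theta$.
\item $\bbQ$ forces that $\nu$ is a strong limit cardinal of cofinality $\tau$ and $2^\nu=2^{\nu^+}=\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bbT$ be the poset of partial functions from $\theta$ to $\nu$ of size less than $\nu$. It is $\nu$-closed and has the $\nu^+$-c.c.
Let $\bbA={}^\nu\bbT$, where $p\le q$ means that $p(\alpha)\supseteq q(\alpha)$ for all large enough $\alpha<\nu$.
Then $\size\bbA=\theta$, and $\bbA$ has the $\nu^{++}$-c.c.\ by the $\Delta$-system lemma and $2^\nu=\nu^+$.

The poset $\bbA$ is also $\nu^+$-closed.
To see this, let $\seq{p_\xi\mid\xi<\eta}$ be descending, with $\eta\le\nu$.
Choose strictly increasing $\beta_\xi<\nu$ such that $p_\xi(\alpha)\supseteq p_\zeta(\alpha)$ whenever $\zeta<\xi$ and $\alpha\ge\beta_\xi$.
Then $p(\alpha)=\bigcup\{p_\xi(\alpha)\mid\beta_\xi\le\alpha\}$ defines a lower bound.

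We first force with $\bbA$. Let $A$ be the generic filter, and from now on write $V$ for the extension.
In it $\nu$ is strong, $2^\nu=\nu^+$, and $\bbT$ is unchanged. Moreover:
\begin{itemize}
\item[$(\dagger)$] If $D_\alpha\subseteq\bbT$ is dense open for each $\alpha<\nu$, then some $p\in A$ has $p(\alpha)\in D_\alpha$ for all large enough $\alpha$.
\end{itemize}
Indeed, each $D_\alpha$ contains a maximal antichain, which has size at most $\nu$.
The sequence of these antichains was not added by $\bbA$, so $(\dagger)$ follows by density.

Let $\Theta$ be the ordinal sum $\theta+\nu^+$, and take $\ell$ and $j:V\to M$ from Theorem \ref{t:GS} (1).
Passing to the ultrapower by the derived extender, we may assume that
\[
M=\{j(h)(a)\mid h:V_\nu\to V,\ a\in V_\Theta\}.
\]
Since $\cf(\Theta)>\nu$, $M$ is closed under $\nu$-sequences.

Let $\bbP$ be the Easton support iteration of length $\nu$ that forces with $\Add(\alpha,\ell(\alpha))$ at each inaccessible $\alpha>\rho$ closed under $\ell$, and is trivial elsewhere.
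It is $\rho$-closed, has size $\nu$, and has the $\nu$-c.c.
Let $G*g$ be generic for $\bbP*\Add(\nu,\theta)$.

\begin{claim}
In $V[G*g]$, $j$ extends to an elementary embedding of $V[G*g]$ into a model containing $(V_{\nu+2})^{V[G*g]}$.
\end{claim}
\begin{proof}
We have $j(\bbP)=\bbP*\Add(\nu,\theta)*\bbP_{\mathrm{tail}}$.
The first nontrivial stage of the tail is above $\theta$ and inaccessible in $M$.
So in $M[G*g]$ the intersection of $\size{V_\Theta}^M$ many dense open subsets of $\bbP_{\mathrm{tail}}$ is dense.
By the $\nu^+$-c.c., $M[G*g]$ is closed under $\nu$-sequences in $V[G*g]$.

Each dense open subset of $\bbP_{\mathrm{tail}}$ in $M[G*g]$ has a name $j(h)(a)$ with $h:V_\nu\to V_{\nu+1}$ and $a\in V_\Theta$.
For a fixed $h$, all these dense open sets can be met at once, and there are only $\nu^+$ functions $h$.
So a descending sequence of length $\nu^+$, built in $V[G*g]$, generates an $M[G*g]$-generic filter $K$.
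We extend $j$ to $j:V[G]\to M'=M[G*g*K]$.
The model $M'$ contains every $\nu$-sequence of ordinals from $V[G*g]$.

Next we find an $M'$-generic filter for $\Add(j(\nu),j(\theta))^{M'}$.
The set $A^*=\{j(p)(\nu)\mid p\in A\}$ is a directed subset of $j(\bbT)$.
It meets every dense open $D\subseteq j(\bbT)$ in $M$.
For this, write $D=j(h)(a)$, where all values of $h$ are dense open in $\bbT$.
Apply $(\dagger)$ to
\[
D_\alpha=\bigcap\{h(x)\mid x\in V_{\ell(\alpha)+\size\alpha^+}\}.
\]
These sets are dense open because $\bbT$ is $\nu$-closed, and the resulting $p$ satisfies $j(p)(\nu)\in D$.

Let $\seq{\dot x_\beta\mid\beta<\nu}$ list all $\bbP$-names for elements of $2$, up to forced equality.
Each $t\in\bbT$ then gives a name $\hat t$ for the condition $\xi\mapsto\dot x_{t(\xi)}$ of $\Add(\nu,\theta)$.
If $\dot D$ names a dense open subset of $\Add(\nu,\theta)$, then the set of $t$ with $\Vdash\hat t\in\dot D$ is dense open in $\bbT$.
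This holds because, by the $\nu$-c.c., $\hat t$ has a name for an extension in $\dot D$ whose domain is a fixed ground model set.
By elementarity, the same is true of $j(\bbT)$ in $M$.
Hence the interpretations of the members of $A^*$ by $G*g*K$ generate an $M'$-generic filter.
Let $c:j(\theta)\to2$ be its union.

Change $c$ on $j[\theta]$ to obtain $c^*$ with $c^*(j(\xi))=(\bigcup g)(\xi)$ for all $\xi<\theta$.
Let $g^*$ be the filter of conditions contained in $c^*$. We check that it is $M'$-generic.
Let $I\in M'$ be a maximal antichain, and let $x$ be the union of the domains of its members.
Then $\size x\le j(\nu)$ in $M'$.
By the chain condition of $j(\bbP)$, we have $x\subseteq j(h)(a)$ for some $h:V_\nu\to[\theta]^{\le\nu}$ in $V$ and $a\in V_\Theta$.
So $x\cap j[\theta]\subseteq j[\bigcup\ran(h)]$ has size at most $\nu$.
Therefore $y=\{\zeta\in x\mid c(\zeta)\ne c^*(\zeta)\}$ belongs to $M'$.
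Flipping the values on $y$ is an automorphism in $M'$, and $c$ extends a member of the image of $I$ under it.
Hence $c^*$ extends a member of $I$.

Since $j[g]\subseteq g^*$, we can extend $j$ to $j:V[G*g]\to M'[g^*]$.
Every element of $(V_{\nu+2})^{V[G*g]}$ has a name coded by a subset of $\theta$, so it lies in $M[G*g]$.
\end{proof}

By the claim, Theorem \ref{t:M} applies in $V[G*g]$, where $2^\nu=\theta$.
Let $\bbQ$ be the iteration of $\bbA$, $\bbP$, $\Add(\nu,\theta)$ and this Magidor forcing.
All four posets are $\rho$-Prikry and have size at most $\theta$.
The first is $\nu^+$-closed and has the $\nu^{++}$-c.c., and the others have the $\nu^+$-c.c.
This gives (1).
Counting names gives $2^{\nu^+}\le\theta$, so (2) holds as well.
\end{proof}

\begin{prop}\label{p:ground}
Suppose GCH. Let $\rho$ be an infinite cardinal, and let $\nu_1>\dots>\nu_n>\rho$ be strong cardinals.
Let $\tau_1,\dots,\tau_n\le\rho$ be regular uncountable cardinals, and let $\nu_1^+<\mu\le\theta_1\le\dots\le\theta_n$ be regular cardinals.
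Then there is a forcing extension with no new subsets of $\rho^+$, and with the same cardinals and cofinalities above $\nu_1$, in which:
\begin{enumerate}
\item For each $k$, $[\mu]^{\tau_k}$ contains an almost disjoint family of size $\theta_k$.
\item For every filter $\calF$ over a set $S$ of size at most $\rho$,
\[
\size{{}^S\mu/\calF}\le\max\bigl(\{\mu\}\cup\{\theta_k\mid\calF\text{ is $\tau_k$-decomposable}\}\bigr).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Put $\nu_{n+1}=\rho$. We force with
\[
\bbI_n*\dots*\bbI_1*\bbQ_1*\dots*\bbQ_n,
\]
where $\bbI_k$ and $\bbQ_k$ will be $\nu_{k+1}^{++}$-Prikry.
In particular no subsets of $\rho^+$ are added.

The poset $\bbI_k$ is given by Theorem \ref{t:GS} (2) for $\nu_k$.
That theorem applies because the preceding forcing has size at most $\nu_{k+1}$, so it preserves the strongness of $\nu_k$ and GCH from $\nu_{k+1}$ on.
Let $N_0$ be the extension by $\bbI_n*\dots*\bbI_1$.
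GCH holds in $N_0$ from $\nu_1$ on, so there $\mu^{\nu_1^+}=\mu$ and $\theta_l^{\nu_1^+}=\theta_l$ for all $l$.

Suppose $N_{k-1}$ is defined, and that it satisfies $\theta_l^{\nu_k^+}=\theta_l$ for all $l\ge k$.
The forcing done since $\bbI_k$ is $\nu_k^{++}$-Prikry.
Hence $2^\nu=\nu^+$ holds in $N_{k-1}$ for $\nu=\nu_k$.
By the choice of $\bbI_k$, the cardinal $\nu_k$ is strong in $N_{k-1}$ and in all its extensions by $\nu_k^+$-closed posets.
Let $\bbQ_k$ be the $\nu_{k+1}^{++}$-Prikry poset given by Lemma \ref{l:step} for $\nu_k$, $\tau_k$ and $\theta_k$.
Let $N_k$ be the extension of $N_{k-1}$ by $\bbQ_k$.
By the size and chain condition of $\bbQ_k$, the equations $\theta_l^{\nu_k^+}=\theta_l$ for $l\ge k$ persist in $N_k$. So the construction continues.

We show that $N_n$ is as required.
For $1\le k\le n+1$, it is a $\nu_k^{++}$-c.c.\ extension of $N_{k-1}$, and $\nu_k^+$ is the same in all the models.
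In $N_k$, the cardinal $\nu_k$ is strong limit, $\cf(\nu_k)=\tau_k$, and $2^{\nu_k}=\theta_k$.
Since $\tau_k$ and $\theta_k$ stay regular, $\cf(\nu_k)=\tau_k$ holds in $N_n$, and Lemma \ref{l:ad} applied in $N_k$ gives (1).

For (2), work in $N_n$.
Let $\theta$ be the right hand side, and put $m(\gamma)=\size{{}^S\gamma/\calF}$ for ordinals $\gamma$.
By the chain condition, the range of any $f:S\to\gamma$ is contained in a subset of $\gamma$ that lies in $N_{k-1}$ and has size at most $\nu_k^+$ there. Therefore
\begin{equation}\label{e:cover}
m(\gamma)\le\bigl(\size\gamma^{\nu_k^+}\bigr)^{N_{k-1}}\cdot m(\nu_k^+)\qquad(1\le k\le n+1).
\end{equation}
In particular $m(\mu)\le\mu\cdot m(\nu_1^+)$.
So it suffices to prove $m(\nu_k^+)\le\theta$, which we do by downward induction on $k$.

For $k=n+1$ we have $m(\rho^+)<\nu_n$, since $\nu_n$ is strong limit in $N_n$.
Now let $k\le n$ and suppose $m(\nu_{k+1}^+)\le\theta$. We use \eqref{e:cover} with $k+1$ in place of $k$.

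Case 1: $\calF$ is $\tau_k$-decomposable.
Then $\theta_k\le\theta$.
Since $2^{\nu_k^+}=\theta_k$ in $N_k$, we get $m(\nu_k^+)\le\theta_k\cdot\theta=\theta$.

Case 2: $\calF$ is $\tau_k$-indecomposable.
Since $\nu_k$ is strong limit in $N_k$, we get $m(\gamma)\le\theta$ for every $\gamma<\nu_k$.
Each function from $S$ to $\nu_k$ is bounded on a set in $\calF$, so $m(\nu_k)\le\nu_k\cdot\theta=\theta$.
Each function from $S$ to $\nu_k^+$ is bounded, so $m(\nu_k^+)\le\nu_k^+\cdot m(\nu_k)\le\theta$.
\end{proof}

\section{Models with prescribed ultrafilter numbers}

We now combine Proposition \ref{p:ground} with the bounds of Section 3.

\begin{thm}\label{t:main}
Suppose GCH. Let $\ka_0<\dots<\ka_n\le\rho$ be cardinals, where $\ka_0$ is Mahlo and $\ka_1,\dots,\ka_n$ are measurable.
Let $\nu$ be the largest of some $n+1$ strong cardinals above $\rho$.
Let $\theta_0,\dots,\theta_n>\nu^+$ be regular, and put $\mu=\min_i\theta_i$.
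Then there is a forcing extension $N$ with no new subsets of $\rho^+$ such that, for every $\ka_0$-c.c.\ poset $\bbR$ of size at most $\ka_0$, the following hold after forcing with $\Add(\ka_0,\mu)\times\bbR$ over $N$:
\begin{enumerate}
\item All $\ka_i$ and $\theta_i$ are regular, and $2^{<\ka_0}=\ka_0$.
\item $\fraku(\ka_i)=\theta_i$ for every $i\le n$.
\item If $1\le i\le n$, and $\ka\le\rho$ is in $V$ a singular limit of measurable cardinals with $\cf(\ka)=\ka_i$, then $\fraku(\ka)=\theta_i$.
\end{enumerate}
\end{thm}
\begin{proof}
List the pairs $\seq{\ka_i,\theta_i}$ so that their second coordinates do not decrease.
Let $N$ be given by Proposition \ref{p:ground} for this list, with the $\ka_i$ in the role of the $\tau_k$.
In $N$, the cardinal $\ka_0$ is Mahlo, the measurable cardinals up to $\rho$ are still measurable, and $2^\rho<\mu$.
Thus (1) follows from the facts in Section 2.

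The trivial filter $\{\delta\}$ over a cardinal $\delta$ is $\ka_i$-decomposable only if $\ka_i\le\delta$.
So Proposition \ref{p:ground} (2) shows that $N$ satisfies $\mu^{<\ka_0}=\mu$ and $\mu^{\ka_0}\le\theta_0$.

We prove (2).
By Proposition \ref{p:ground} (1) and Lemma \ref{l:lower}, we have $\fraku(\ka_i)\ge\theta_i$ for all $i\le n$.
For $i=0$, we have $\fraku(\ka_0)\le2^{\ka_0}\le(\mu^{\ka_0})^N\le\theta_0$.
For $i\ge1$, take in $N$ a $\ka_i$-complete uniform ultrafilter $\calD_i$ over $\ka_i$.
It is $\ka_l$-indecomposable for every $l\ne i$, so $\size{{}^{\ka_i}\mu/\calD_i}\le\theta_i$ in $N$.
Corollary \ref{c:upper} then gives $\fraku(\ka_i)\le\theta_i$.

For (3), Lemma \ref{l:basic} (2) gives $\fraku(\ka)\ge\fraku(\ka_i)=\theta_i$.
In $N$, take an increasing sequence $\seq{\sigma_\xi\mid\xi<\ka_i}$ of measurable cardinals that is cofinal in $\ka$, lies above $\ka_i$, and avoids $\ka_1,\dots,\ka_n$.
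Let $\calU_\xi$ be a $\sigma_\xi$-complete uniform ultrafilter over $\sigma_\xi$, and put
\[
\calU=\bigl\{X\subseteq\ka\bigm|\{\xi<\ka_i\mid X\cap\sigma_\xi\in\calU_\xi\}\in\calD_i\bigr\}.
\]
This is a $\ka_i$-complete uniform ultrafilter over $\ka$.
For $l\ne i$ it is $\ka_l$-indecomposable, because $\calD_i$ and all the $\calU_\xi$ are.
Hence $\size{{}^\ka\mu/\calU}\le\theta_i$ in $N$, and Corollary \ref{c:upper} gives $\fraku(\ka)\le\theta_i$.
\end{proof}

Theorem \ref{i:main} is the case $\rho=\ka_n$, with $\bbR=\Col(\om,{<}\ka_0)$ or $\bbR$ trivial.

For the next corollary, recall that GCH can be forced while preserving strong cardinals.
Also, below any strong cardinal there is an inaccessible limit of measurable cardinals.

\begin{cor}\label{c:transfinite}
Let $1\le n<\om$. Relative to $n+1$ strong cardinals, each of the following is consistent with CH:
\begin{enumerate}
\item For a given permutation $\pi$ of $\{0,\dots,n\}$, there are regular cardinals $\om_1=\ka_0<\dots<\ka_n$ with
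\[
\fraku(\ka_{\pi(0)})<\fraku(\ka_{\pi(1)})<\dots<\fraku(\ka_{\pi(n)}).
\]
\item There are a weakly inaccessible $\rho$ and cardinals $\theta_1<\dots<\theta_n$ with the following property. For every $c:\rho\to\{1,\dots,n\}$, some increasing sequence of cardinals $\seq{\la_\xi\mid\xi<\rho}$ satisfies $\fraku(\la_\xi)=\theta_{c(\xi)}$ for all $\xi<\rho$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) is immediate from Theorem \ref{i:main}.
For (2), apply Theorem \ref{t:main} with $\rho>\ka_n$ an inaccessible limit of measurable cardinals and $\bbR=\Col(\om,{<}\ka_0)$.
For each $i\ge1$, the cardinals in clause (3) of that theorem are unbounded in $\rho$, and $\rho$ stays regular.
So the $\la_\xi$ can be chosen by recursion.
\end{proof}

The case $n=2$ of (1) gives all three patterns in Question \ref{q:usuba}.

\begin{note}
Finiteness is a real limit of this method.
By a theorem of Kunen (see \cite[Section 19]{K}), for a fixed ordinal $\mu$ there are only finitely many $\ka$ such that $\mu$ is moved by the ultrapower by some $\ka$-complete ultrafilter over $\ka$.
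Let $\la$ be Mahlo and $\mu^{<\la}=\mu$.
By Corollary \ref{c:upper} and Lemma \ref{l:lower}, $\Add(\la,\mu)$ forces $\fraku(\ka)=\mu$ for all but finitely many of the ground model measurable cardinals $\ka>\la$ with $2^\ka<\mu$.
\end{note}

\section{Monotonicity at strong limit singular cardinals}

In this section we work in $\ZFC$.
We use the following observation.
Suppose an ultrafilter $\calU$ is $\delta$-indecomposable for every cardinal $\delta$ with $\sigma\le\delta\le\sigma'$.
Then a function with at most $\sigma'$ values takes fewer than $\sigma$ values on some set in $\calU$.
To see this, choose a set in $\calU$ on which the number of values is least.

The first lemma is essentially due to Silver \cite{S}. We include its short proof.

\begin{lemma}\label{l:silver}
Let $\sigma$ be regular.
Let $\calU$ be an ultrafilter over $S$ that is $\delta$-indecomposable whenever $\sigma\le\delta\le2^\sigma$.
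Then $\size{{}^S(2^\sigma)/\calU}\le2^{2^\sigma}$.
\end{lemma}
\begin{proof}
Say that $f$ factors through $\pi$ if $f$ agrees with some $g\circ\pi$ on a set in $\calU$.
It suffices to find a function $\pi$ with at most $2^\sigma$ values through which every $f:S\to2^\sigma$ factors.

Suppose there is none.
By recursion on $\xi<\sigma$, choose $f_\xi:S\to2^\sigma$ that does not factor through $\pi_\xi(s)=\seq{f_\eta(s)\mid\eta<\xi}$.
The function $\pi_\sigma$ has at most $2^\sigma$ values, so $\size{\pi_\sigma[B]}<\sigma$ for some $B\in\calU$.
By the regularity of $\sigma$, there is $\xi<\sigma$ such that distinct members of $\pi_\sigma[B]$ differ below $\xi$.
Then $f_\xi$ factors through $\pi_\xi$, a contradiction.
\end{proof}

\begin{prop}\label{p:structure}
Let $\la$ be a strong limit singular cardinal of cofinality $\tau$.
Let $\calU$ be a $\la$-indecomposable uniform ultrafilter over $\ka$, where $\la<\ka\le2^\la$. Then:
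\begin{enumerate}
\item $\calU$ is $\delta$-decomposable for unboundedly many $\delta<\la$.
\item $\calU$ is $\tau$-indecomposable.
\item $\fraku(\la)\le\chi(\calU)\cdot\size{{}^\ka(2^\tau)/\calU}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1). Suppose not.
Then there is a regular $\sigma$ between $\tau$ and $\la$ such that $\calU$ is $\delta$-indecomposable whenever $\sigma\le\delta\le\la$.
By Lemma \ref{l:silver}, some family $\calH$ of size less than $\la$ represents all functions from $\ka$ to $\tau$ modulo $\calU$.

Fix an injection $e:\ka\to\calP(\la)$ and an increasing sequence $\seq{\la_i\mid i<\tau}$ cofinal in $\la$.
There are only $\la$ bounded subsets of $\la$.
So for each $h\in\calH$ there is a set $Z_h$ of size less than $\sigma$ with
\[
\{s<\ka\mid e(s)\cap\la_{h(s)}\in Z_h\}\in\calU.
\]
Put $Z=\bigcup_{h\in\calH}Z_h$. Then $\size Z<\la$.
The set of $s$ such that $e(s)\cap\la_i\in Z$ for all $i<\tau$ has size at most $\size Z^\tau<\la$, so it is not in $\calU$.
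Hence there is $h:\ka\to\tau$ such that $e(s)\cap\la_{h(s)}\notin Z$ on a set in $\calU$.
This is impossible, since $h$ is equivalent to a member of $\calH$.

By (1), we can fix an increasing sequence of cardinals $\seq{\delta_i\mid i<\tau}$ cofinal in $\la$, and functions $\pi_i:\ka\to\delta_i$ such that each $(\pi_i)_*(\calU)$ is uniform.

(2). Suppose $h:\ka\to\tau$ is unbounded on every set in $\calU$.
Put $f(s)=\seq{\pi_i(s)\mid i<h(s)}$. This function has at most $\la^{<\tau}=\la$ values.
For every $B\in\calU$ and $i<\tau$,
\[
\size{f[B]}\ge\size{\pi_i[\{s\in B\mid h(s)>i\}]}=\delta_i.
\]
So $\size{f[B]}=\la$ for every $B\in\calU$, contrary to $\la$-indecomposability.

(3). Let $T=\{\seq{i,\gamma}\mid i<\tau,\ \gamma<\delta_i\}$, and let $\calD$ be a uniform ultrafilter over $\tau$.
For $X\subseteq T$, define $f_X:\ka\to\calP(\tau)$ by $f_X(s)=\{i\mid\seq{i,\pi_i(s)}\in X\}$. Then
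\[
\calW=\bigl\{X\subseteq T\bigm|\{i<\tau\mid\{s\mid i\in f_X(s)\}\in\calU\}\in\calD\bigr\}
\]
is a uniform ultrafilter over $T$, and $\size T=\la$.

Fix a base $\calB$ of $\calU$ of size $\chi(\calU)$, and a set of representatives for ${}^\ka\calP(\tau)/\calU$.
Given $X\in\calW$, choose a representative $g$ and $B\in\calB$ such that $f_X$ and $g$ agree on $B$. Put
\[
Y(g,B)=\{\seq{i,\pi_i(s)}\mid s\in B,\ i\in g(s)\}.
\]
Then $Y(g,B)\subseteq X$.
Also $f_{Y(g,B)}(s)\supseteq f_X(s)$ for $s\in B$, so $Y(g,B)\in\calW$.
Thus $\calW$ has a base consisting of sets of the form $Y(g,B)$, and (3) follows.
\end{proof}

\begin{thm}\label{t:singular}
Let $\la$ be a strong limit singular cardinal of cofinality $\tau$.
Suppose that no cardinal $\delta$ with $\tau<\delta\le2^\tau$ has a $\tau$-indecomposable uniform ultrafilter.
Then $\fraku(\la)\le\fraku(\ka)$ for every $\ka>\la$.
\end{thm}
\begin{proof}
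Suppose $\calU$ is a uniform ultrafilter over $\ka>\la$ with $\chi(\calU)<\fraku(\la)$.
By Lemma \ref{l:basic}, we have $\ka<2^\la$, and $\calU$ is $\la$-indecomposable.
So Proposition \ref{p:structure} applies, and $\calU$ is $\tau$-indecomposable.
Its projections are $\tau$-indecomposable too.
By the assumption, $\calU$ is therefore $\delta$-indecomposable whenever $\tau\le\delta\le2^\tau$.
Lemma \ref{l:silver} gives $\size{{}^\ka(2^\tau)/\calU}<\la<\chi(\calU)$.
Now Proposition \ref{p:structure} (3) yields $\fraku(\la)\le\chi(\calU)$, a contradiction.
\end{proof}

\begin{cor}\label{c:singular}
Let $\la$ be a strong limit singular cardinal of cofinality $\tau$.
If $\tau=\om$ or $2^\tau<\tau^{+\om}$, then $\fraku(\la)\le\fraku(\ka)$ for every $\ka>\la$.
\end{cor}
\begin{proof}
We check the assumption of Theorem \ref{t:singular}.
An $\om$-indecomposable ultrafilter is countably complete, and every countably complete ultrafilter over a set of size at most $2^\om$ is principal. This settles the case $\tau=\om$.
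By Lemma \ref{l:basic} (3), a $\tau$-indecomposable ultrafilter is $\tau^{+n}$-indecomposable for all $n<\om$. This settles the other case.
\end{proof}

We close with the problems that our results leave open.

\begin{question}\label{q:final}
\leavevmode
\begin{enumerate}
\item For a fixed $\la$, can the set $\{\fraku(\ka)\mid\ka>\la,\ \fraku(\ka)<\fraku(\la)\}$ be infinite? By Theorem \ref{i:main} it can be arbitrarily large and finite.
\item What is the consistency strength of the existence of $\la<\ka$ with $\fraku(\ka)^+<\fraku(\la)$?
\item Does the conclusion of Theorem \ref{t:singular} hold for every strong limit singular cardinal?
\end{enumerate}
\end{question}

\end{document}
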